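# Products of free groups in graph braid groups: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a graph with $m$ vertices of degree at least 3, of which $m_3$ have degree exactly 3. Jankiewicz and Schreve proved that for $n\ge 2m+m_3$ the braid group $B_n(\Gamma)$ contains $F_2^m$ and has topological complexity $2m$. We prove the first statement in about a page, using one explicit map and two words of length four. The same map and words give the second statement in the larger range $n\ge 2m+\lceil m_3/2\rceil$.

## 1. Introduction

Let Γ be a finite connected graph. Let $V$ be its set of *essential* vertices, those of degree at least 3. Put $m=|V|$, and let $m_3$ be the number of vertices of degree 3. Let $X=\mathrm{Conf}_n(\Gamma)$ be the space of $n$-element subsets of Γ, whose elements we call particles. The graph braid group is $B_n(\Gamma)=\pi_1(X)$. We give a new proof of the main theorem of [JS].

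**Theorem A** ([JS, Theorem 2]). *If $n\ge 2m+m_3$, then $B_n(\Gamma)$ contains $F_2^m$, the direct product of $m$ free groups of rank two.*

The principal application in [JS] is to topological complexity $\mathrm{TC}=\mathrm{TC}_2$. We prove a stronger version for the sequential invariants $\mathrm{TC}_r$, whose definition is recalled in §3.

**Theorem B.** *If $m\ge1$, $r\ge 2$ and $n\ge 2m+\lceil m_3/r\rceil$, then $\mathrm{TC}_r(X)=rm$.*

The space $X$ is aspherical [A, Gh, Św], so $\mathrm{TC}_r(X)=\mathrm{TC}_r(B_n(\Gamma))$. Thus Theorem B contains [JS, Theorem 3], which is the case $r=2$, $n\ge 2m+m_3$. Asphericity is needed only for this translation. The proofs of Theorems A and B quote no result about configuration spaces or topological complexity.

### Previous results and proofs

The proof of Theorem A in [JS] has three inputs:

1. the theorem that, after subdividing Γ, a certain cube complex is a deformation retract of $X$ [A, PS];
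2. the Crisp–Wiest embedding in a right-angled Artin group [CW], which rests on the $\pi_1$-injectivity of local isometries of nonpositively curved cube complexes;
3. the computation of the braid groups of stars, by Morse theory in the trivalent case.

As the authors note, Theorem A follows quickly from known results. The shortest such derivation I know replaces (2) by the fact that disjoint subgraphs give a direct product subgroup (see [Ge, §3]). That route still uses (1), (3) and nonpositive curvature.

Knudsen [K2] proved that $\mathrm{TC}_r(X)=rm$ for $n\ge 2m+m_3$, provided $m\ge2$ and every trivalent vertex separates Γ. Jankiewicz and Schreve removed these provisos, stating the result for $r=2$. They used that right-angled Artin groups are residually torsion-free nilpotent. Both papers rely on the lower bounds of [GLO, FO] for aspherical spaces. For trees, Scheirer [Sc] and Hoekstra-Mendoza [H] give ranges that depend on the shape of the tree and can be better than ours.

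### What is new, and what is borrowed

Our proof of Theorem A uses none of (1)–(3). It needs only the fundamental group of a graph and reduced words in a free group. To my knowledge, the range in Theorem B is new for general graphs.

The idea of detecting a swap of two particles as a commutator in a theta graph is due to Knudsen [K1, K2], who applied it to abelian subgroups. His construction passes through a deformation retraction from [ABGM], which is controlled by the second nearest particle to a vertex. We use the same quantity to write down a map on all of $X$ directly.

The new observation is that the theta graph already detects a nonabelian free group, even at a trivalent vertex. There the images of two swaps are conjugate up to inversion, but they still generate a free group of rank two.

In §3 we compare one swap with a product of two, as in a sketch in [JS, Example 12]. The lower bound is a direct proof, for tori, of the criterion of [GLO, FO]. The upper bound is known (see [Św, K3]), and we include a short proof using the same map.

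## 2. Proof of Theorem A

The case $m=0$ is trivial, so assume $m\ge1$ and hence $n\ge 2$. Give every edge length 5. For $v\in V$, the closed ball $N_v$ of radius 2 about $v$ is a star, whose arms we number $1,\dots,\deg v$. These stars are pairwise disjoint, and their complement contains an interval.

### The map

Let $\Theta_v$ be the closed unit ball about $v$ with all its endpoints identified to one point $*$. It is a graph with two vertices, $v$ and $*$, and one edge for each arm. Let $a_i\in\pi_1(\Theta_v,*)$ be the loop that goes in along edge 1 and out along edge $i$. Then $a_1=1$, and $\pi_1(\Theta_v,*)$ is free on $a_2,\dots,a_{\deg v}$. Going in along edge $i$ and out along edge $j$ gives $a_i^{-1}a_j$.

For $x\in X$, let $s\le t$ be the two smallest of the $n$ numbers $\min\{1,\operatorname{dist}(v,p)\}$, $p\in x$, counted with multiplicity. At most one particle lies at $v$, so $t>0$. Hence
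$$\rho_v(x)=s/t\in[0,1]$$
is a continuous function of $x$. Define $\varphi_v\colon X\to\Theta_v$ by

> $\varphi_v(x)$ = the point at distance $\rho_v(x)$ from $v$, in the direction of the particle nearest to $v$.

On the open set where $0<\rho_v<1$, the nearest particle is unique and lies at distance $s\in(0,1)$ from $v$. So its arm is well defined and locally constant, and $\varphi_v$ is continuous there. Where $\rho_v$ is 0 or 1, no direction is needed: the value is $v$ or $*$. The map is continuous at these points too, because $\varphi_v(y)$ is always at distance $\rho_v(y)$ from $v$ and $1-\rho_v(y)$ from $*$.

If at most one particle lies in the open unit ball about $v$, then $t=1$. This gives:

(†) *If that open ball contains no particle of $x$, then $\varphi_v(x)=*$. If it contains exactly one, then $\varphi_v(x)$ is that particle.*

### The loops

Suppose that all particles in $N_v$ sit at tips of arms, and that tips 1 and $i\neq 1$ are occupied. For $j\ne 1,i$, the *swap* $\sigma_{ij}$ is the following loop in $X$.

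1. Move the particle at tip 1 to the midpoint of arm $j$.
2. Move the particle at tip $i$ to tip 1.
3. Move the particle at the midpoint of arm $j$ to tip $i$.

There is no collision, whether or not tip $j$ is occupied. At any time, only the moving particle can be in the open unit ball about $v$. So (†) gives
$$(\varphi_v)_*\,\sigma_{ij}=a_j\cdot a_i^{-1}\cdot a_j^{-1}a_i .$$

Put $\alpha_v=\sigma_{23}$. Put $\beta_v=\sigma_{32}$ if $\deg v=3$, and $\beta_v=\sigma_{24}$ if $\deg v\ge4$. Write $b,c,d$ for $a_2,a_3,a_4$. The images of $\alpha_v$ and $\beta_v$ are
$$
P=cb^{-1}c^{-1}b,\qquad
Q=\begin{cases} bc^{-1}b^{-1}c&\text{if }\deg v=3,\\ db^{-1}d^{-1}b&\text{if }\deg v\ge4.\end{cases}
$$

The words $P,P^{-1},Q,Q^{-1}$ have four different two-letter prefixes. So in a nonempty reduced product of these words, at most one letter cancels at each end of each factor, and the two middle letters survive. Hence **$P$ and $Q$ freely generate a free group of rank two.**

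### The subgroup

Choose the base configuration as follows. In each $N_v$ occupy tips 1 and 2, and also tip 3 if $\deg v=3$. This takes $2m+m_3$ particles. Put any remaining particles outside the stars. All the $\alpha_v$ and $\beta_v$ are loops at this configuration.

Loops in different stars can be run independently, so they commute in $B_n(\Gamma)$. There is therefore a homomorphism $\iota\colon F_2^m\to B_n(\Gamma)$ sending the basis of the factor indexed by $v$ to $\alpha_v,\beta_v$. For $w\ne v$, the map $\varphi_w$ is constant along $\alpha_v$ and $\beta_v$, by (†). Hence the composite
$$
F_2^m\xrightarrow{\ \iota\ }B_n(\Gamma)\xrightarrow{\ ((\varphi_v)_*)_{v\in V}\ }\prod_{v\in V}\pi_1(\Theta_v,*)
$$
is the product of the $m$ injections $F_2\cong\langle P,Q\rangle\le\pi_1(\Theta_v,*)$. So $\iota$ is injective. ∎

*Remark.* Connectedness of Γ serves only to make $B_n(\Gamma)$ independent of the basepoint. For a disconnected graph, the same proof applies at the base configuration chosen above.

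## 3. Proof of Theorem B

Call an open set $U\subseteq X^r$ *good* if the $r$ coordinate projections $U\to X$ are homotopic to each other. Equivalently, one can choose a path through $x_1,\dots,x_r$, visiting them at equally spaced times, continuously in $(x_1,\dots,x_r)\in U$. By definition [F, R], $\mathrm{TC}_r(X)+1$ is the least number of good sets that cover $X^r$. This is the normalization of [JS], in which a point has complexity 0.

We keep the maps $\rho_v,\varphi_v$ and the swaps of §2.

### Lower bound

We need one more fact about the words $P$ and $Q$.

(‡) *If $(PQ)^k$ is conjugate to $P^l$ in $\pi_1(\Theta_v,*)$, then $k=l=0$.*

Indeed, $P$ and $PQ$ are cyclically reduced as written, so the two powers must be cyclic permutations of each other. Around the cyclic word $P^l$, the letters $b^{\pm1}$ and $c^{\pm1}$ alternate. But $PQ$ contains $bb$ or $d$. So $k=0$, and then $l=0$.

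Partition $V$ into sets $V_1,\dots,V_r$, possibly empty, each containing at most $\lceil m_3/r\rceil$ trivalent vertices. Let $T=(S^1)^V$. Define $f_j\colon T\to X$ by letting the coordinate indexed by $v$ run, inside $N_v$, the loop
$$\alpha_v\beta_v\ \text{ if } v\in V_j,\qquad \alpha_v\ \text{ if } v\notin V_j .$$
The loop $\alpha_v$ needs only two particles, so we use a third only at the trivalent vertices of $V_j$. This takes at most $2m+\lceil m_3/r\rceil\le n$ particles. The others stay fixed outside the stars. The map $\varphi_v\circ f_j$ depends only on the coordinate indexed by $v$, and on that circle it represents $PQ$ or $P$ respectively.

Put $f=f_1\times\dots\times f_r\colon T^r\to X^r$, and let $U$ be good. Consider a loop in $f^{-1}(U)$, with winding numbers $k_{v,j}$ in the $rm$ circle factors of $T^r$. Its $r$ images in $X$ are freely homotopic. Take $v\in V_i$ and $j\ne i$. Applying $\varphi_v$ shows that $(PQ)^{k_{v,i}}$ is conjugate to $P^{k_{v,j}}$. By (‡), all the winding numbers vanish. Hence the coordinate classes $u_1,\dots,u_{rm}\in H^1(T^r;\mathbb Z)$ all restrict to zero on $f^{-1}(U)$.

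Suppose that good sets $U_1,\dots,U_{rm}$ cover $X^r$. Then each $u_l$ lifts to $H^1(T^r,f^{-1}(U_l))$, so the cup product $u_1\cdots u_{rm}$ comes from $H^{rm}(T^r,T^r)=0$. But this product generates the top cohomology of the torus. Therefore $\mathrm{TC}_r(X)\ge rm$.

### Upper bound

First, $X$ is path connected. Given configurations $x\ne y$, take an arc from some $p\in x\setminus y$ to some $q\in y\setminus x$. Advance each particle of $x$ on the arc to the position of the next one, and the last to $q$. This replaces $p$ by $q$, and repeating it leads to $y$.

For $0<\lambda<1$, consider the open set
$$Z_\lambda=\{x\in X:\rho_v(x)\ne\lambda\text{ for all }v\in V\}.$$
We claim that the inclusion $Z_\lambda\to X$ is null-homotopic.

The set $S=\{v:\rho_v(x)<\lambda\}$ is locally constant on $Z_\lambda$, so we may treat each value of $S$ separately. Each $v\in S$ has a unique nearest particle, which lies in $N_v$ and depends continuously on $x$. Slide it straight to $v$. No collision occurs, and the vertices of $V\setminus S$ are unoccupied throughout. So this homotopy ends in
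$$X_S=\{x\in X:x\cap V=S\}\cong \mathrm{Conf}_{n-|S|}(\Gamma\setminus V).$$
Since Γ is connected and $V\neq\emptyset$, the space $\Gamma\setminus V$ is a finite disjoint union of intervals. Listing the particles of each interval in order identifies $X_S$ with a finite topological disjoint union of convex sets. As $X$ is path connected, the claim follows.

By the claim, each $(Z_\lambda)^r$ is good. Choose $rm+1$ distinct values of $\lambda$. For any $(x_1,\dots,x_r)\in X^r$, the $rm$ numbers $\rho_v(x_j)$ miss one of these values. So the corresponding $rm+1$ good sets cover $X^r$, and $\mathrm{TC}_r(X)\le rm$. ∎
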